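# On Experience and Dominance: When the Leader Wins and When It Yields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two firms compete in prices and learn by doing. Is the more experienced firm more likely to make the next sale? Cabral and Riordan (1994) prove that it is if, for a given learning curve, the discount factor $\delta$ is close enough to zero or one. Computations have suggested that on standard curves the same holds at realistic discount factors. We show that it does not. Suppose that successive cost reductions shrink at a limiting ratio $\rho$. If $\delta\rho<\sqrt3/2$, the leader is favored whenever both firms are sufficiently experienced. If $\delta\rho>\sqrt3/2$, every sufficiently long learning curve has a state in which a firm that leads by nine sales is the underdog, by a margin that does not vanish. Thus increasing dominance fails for Wright's law with logit demand.

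> But many that are first shall be last; and the last shall be first.
> — *Matthew 19:30.*

## 1 Introduction

In many industries, each sale lowers the cost of the next one. Consider two aircraft manufacturers that bid for a stream of orders. The one that has built more planes produces more cheaply and can afford a lower bid. If it wins, its lead grows. This feedback is a standard explanation of market concentration.

The follower, however, has its own reason to bid aggressively. It is on a steeper part of the learning curve and learns more from the order. Each firm also knows that today's winner determines how intense tomorrow's competition will be.

Does the leader end up charging less? Does a longer lead always help? How do the answers depend on patience and on the shape of the curve?

Cabral and Riordan (1994) provide the canonical model for these questions. They speak of *increasing dominance* (ID) if the leader is more likely to make the next sale, and of *increasing increasing dominance* (IID) if that probability rises with the lead. They establish both properties for discount factors close to zero or one, and they analyze curves with two steps. The case of many steps and a given discount factor has, to our knowledge, been studied only numerically. For logit demand, the power curve of Wright (1936), and $\delta=1/1.05$, Besanko, Doraszelski, Kryukov and Satterthwaite (2010) find that both properties hold unless firms forget what they have learned.

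Our first contribution is a sharp criterion for this case. Fix any smooth, symmetric, log-concave distribution of tastes. Fix any convex technology whose cost reductions shrink at a limiting ratio $\rho$, and let learning end after $m$ sales. If $\delta\rho<\sqrt3/2$, then ID and IID hold once both firms have passed an experience level that does not depend on $m$. If $\delta\rho>\sqrt3/2$, then both fail for all large $m$, at arbitrarily high experience levels. Wright's law has $\rho=1$. Hence it violates ID whenever the interest rate between sales is below roughly 15 percent and learning lasts long enough.

Our second contribution is to describe the failure. We derive an asymptotic formula for the equilibrium price gap. The gap is proportional to $\sin(\pi d/6)$, where $d$ is the lead. A lead of one to five sales is an advantage, and a lead of seven to eleven sales is a handicap. The period of twelve does not depend on demand, technology, or patience.

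**Related Literature.** The strategic analysis of learning curves goes back to Spence (1981), Fudenberg and Tirole (1983), and Dasgupta and Stiglitz (1988). Budd, Harris and Vickers (1993) emphasize that duopolies tend to move toward states with high joint payoffs. Athey and Schmutzler (2001) give general conditions under which leaders invest more, and they point out that patience creates countervailing effects.

Closest to our work are Cabral and Riordan (1994) and Besanko et al. (2010). From the former we take the model, the equilibrium conditions, and uniqueness, which we rederive for completeness. Cabral and Riordan also construct two-step examples in which ID fails, so the mere possibility of failure is not new. We show that failure is unavoidable on long standard curves, for every demand in our class, and we identify the boundary. Besanko et al. obtain violations by adding organizational forgetting. Our result shows that their numerical finding for the model without forgetting does not extend to longer curves.

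On the technical side, Bressan and Shen (2004) show that the equations for feedback equilibria of differential games can be ill-posed. The amplification we study is a discrete relative of that phenomenon. To pass from linear growth to an effect of fixed size, we use a bootstrap of the kind found in Guo and Strauss (1995).

**Roadmap.** Section 2 presents the model and Section 3 the results. Section 4 applies them to Wright's law. Section 5 discusses the assumptions, and Section 6 states what remains open. All proofs are in the appendix.

## 2 Model

**Setting.** There are two firms with discount factor $\delta\in(0,1)$. In each period, they simultaneously set prices $p_1,p_2\in\mathbb R$, and a new buyer purchases one unit. Firm 1 makes the sale with probability $F(P)$, where $P=p_2-p_1$ is the *price gap*. Otherwise firm 2 does. The distribution function $F$ has a density $f$ that is positive, symmetric about zero, log-concave, and twice continuously differentiable. Logit and probit demand qualify. We fix $F$ throughout.

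A firm that has made $e$ sales has unit cost $c(e)$. The *learning curve* $c$ is strictly decreasing on $\{0,\dots,m\}$ and constant afterward. We call $m$ its length and write $\Delta(e)=c(e)-c(e+1)$. The curve is *convex* if $\Delta$ is nonincreasing.

The state $(j,k)\in\{0,\dots,m\}^2$ records the sales of firms 1 and 2, capped at $m$. We study Markov perfect equilibrium in pure strategies. It exists, is unique, and satisfies $P(j,k)=-P(k,j)$; see Appendix A.2.

**Dominance.** ID holds if $P(j,k)>0$ whenever $j>k$. IID holds if $P(j+1,k)>P(j,k)$ for all $j<m$ and all $k$. Because $P(k,k)=0$, IID implies ID.

### 2.1 Examples of Technologies

To vary the length of the curve while keeping its shape, we start from a *technology*. This is a strictly decreasing, convex function $\gamma:\{0,1,\dots\}\to\mathbb R$ that is bounded below and for which the limit
$$\rho=\lim_{e\to\infty}\frac{\gamma(e+1)-\gamma(e+2)}{\gamma(e)-\gamma(e+1)}\in[0,1]$$
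exists. Its learning curve of length $m$ is $c_m(e)=\gamma(\min\{e,m\})$.

**Example 1 (Wright's law).** Let $\gamma(e)=\gamma_0(1+e)^{-b}$ with $\gamma_0,b>0$. Then $\rho=1$. Adding a constant to costs or to experience leaves $\rho$ unchanged.

**Example 2 (Exponential learning).** Let $\gamma(e)=\gamma_\infty+\gamma_0\rho^e$ with $\gamma_0>0$ and $\rho\in(0,1)$. Each sale removes the share $1-\rho$ of the remaining avoidable cost.

## 3 Analysis

Define
$$\Pi(P)=\frac{F(P)^2}{f(P)},\qquad K(P)=P+\Pi(P)-\Pi(-P).$$
For a function $h$ of the state, let $T_1h$ and $T_2h$ be its values after a sale by firm 1 and by firm 2. The price gap and the firms' values $v_1,v_2$ solve
$$
\begin{aligned}
K(P)&=c(k)-c(j)+\delta(T_1-T_2)(v_1+v_2),\\
v_1&=\Pi(P)+\delta T_2v_1,\qquad v_2=\Pi(-P)+\delta T_1v_2 .
\end{aligned}\tag{1}
$$
The function $K$ is odd and increasing. Thus the leader is favored unless a sale by the follower raises the joint continuation value by enough to offset the cost difference.

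### 3.1 Benchmarks

Two benchmarks separate the roles of patience and curvature.

**Little patience.** For impatient firms, convexity is enough, however long or steep the curve.

**Proposition 1.** *If $\delta\le 1/4$, then IID holds for every convex learning curve.*

**No convexity.** Without a restriction on the curve, no discount factor guarantees dominance.

**Proposition 2.** *For every $\delta\in(0,1)$, there is a learning curve with $P(1,0)<0$.*

In particular, how close $\delta$ must be to zero or one in Cabral and Riordan's results necessarily depends on the curve. The curves behind Proposition 2 concentrate almost all learning in one delayed step. We now turn to curves with diminishing returns.

### 3.2 The Price Gap

Let
$$\Lambda=\frac{2\delta}{\sqrt3},\qquad d=j-k,\qquad n=2m-j-k .$$
Here $d$ is firm 1's lead and $n$ is the number of learning steps that remain in the industry.

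To see where $\Lambda$ comes from, suppose that costs are equal and linearize (1) around $P=0$ and $v_1=v_2=\bar v:=\Pi(0)/(1-\delta)$. We have $\Pi'(0)=1$ and $K'(0)=3$ for every $F$. At states with $j,k<m$, the linearized system is solved by
$$P=\Lambda^n\sin\frac{\pi d}{6},\qquad v_1-\bar v=-2\Lambda^n\cos\frac{\pi(d+1)}6,\qquad v_2-\bar v=-2\Lambda^n\cos\frac{\pi(d-1)}6 .$$
In this pattern, joint value is low at some leads and high at others. Prices push the industry toward the latter, and the resulting margins recreate the pattern one step earlier, multiplied by $\Lambda$.

Cost differences do not excite the pattern at first order, because their first-order effect is additively separable in $j$ and $k$. At second order, they excite it through the product of the two firms' remaining cost reductions. Each further sale shrinks this product by the factor $\rho$, while each step of backward induction amplifies its effect by $\Lambda$. If $\Lambda\rho<1$, the shrinking prevails.

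**Proposition 3 (Dominance).** *Let $\rho\in(0,1]$ and $\delta\rho<\sqrt3/2$. There is an $\varepsilon_0>0$, depending only on $\delta$, $\rho$ and $F$, such that IID holds for every learning curve of any length with*
$$\Delta(e+1)\le\rho\,\Delta(e)\ \text{ for all } e\qquad\text{and}\qquad c(0)-c(m)\le\varepsilon_0 .$$

For the opposite case, let $\Lambda>1$ and consider learning curves $c_m$ of length $m\to\infty$. Define the last cost reduction and the shape of the curve near its end by
$$\varepsilon_m=c_m(m-1)-c_m(m),\qquad G_m(x)=\frac{c_m(m-x)-c_m(m)}{\varepsilon_m}.$$

**Assumption 1.** (i) There are $B$ and $\theta\in(1,\Lambda)$ such that $G_m(x)\le B\theta^x$ for all $1\le x\le m$. (ii) For each $x$, $G_m(x)$ converges to a limit $G(x)$.

Let
$$u=e^{i\pi/6},\qquad \widehat G=\sum_{x\ge1}G(x)\Big(\frac u\Lambda\Big)^x,\qquad A_m(n)=\frac{\varepsilon_m^2\Lambda^n}{\sqrt n}.$$

**Proposition 4 (Cycle).** *Under Assumption 1, there are constants $\alpha>0$ and $\Gamma\ge0$ with the following property. Take states $(j_m,k_m)$, for infinitely many $m$, such that $n\to\infty$, $d=O(\sqrt n)$ and $A_m(n)\le\alpha$. Then $\eta:=\varepsilon_m\theta^{(n+|d|)/2}\to0$, and*
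$$P(j_m,k_m)=A_m(n)\Big[\Gamma e^{-d^2/(2n)}\sin\frac{\pi d}{6}+O\big(A_m(n)\big)+o(1)\Big]+O(\eta).\tag{2}$$
*The constants in the two $O$-terms of (2) do not depend on the chosen states. Moreover, $\Gamma>0$ if and only if $\widehat G\ne0$.*

The formula remains valid when the amplitude $A_m(n)$ is small but fixed. It therefore delivers reversals that do not vanish as $m$ grows.

### 3.3 Characterization

Combining the last two propositions gives our main result.

**Proposition 5 (Characterization).** *Fix a technology with limiting ratio $\rho$, and consider its learning curves $c_m$.*

1. *If $\delta\rho<\sqrt3/2$, there is an $e_0$ such that, for every $m$, IID and ID hold on the states with $j,k\ge e_0$.*
2. *If $\delta\rho>\sqrt3/2$, there are $\chi>0$ and integers $k_m\to\infty$ such that, for all large $m$, we have $k_m+9<m$ and*
$$F\big(P(k_m+9,k_m)\big)\le\tfrac12-\chi .$$

The proposition does not restrict the size of costs relative to product differentiation. In part 2, the cost difference between the firms tends to zero, yet the leader's handicap is at least $\chi$.

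## 4 Application: Wright's Law

**Corollary 1.** *Under Wright's law with any parameters, and for any $\delta\in(\sqrt3/2,1)$, ID and IID fail for all sufficiently large $m$.*

The corollary is Proposition 5 with $\rho=1$. It is consistent with Cabral and Riordan's result for patient firms, which fixes $m$ and then lets $\delta\to1$. The order of the limits matters.

Formula (2) also suggests why computations have not revealed the failure. At $\delta=1/1.05$ we have $\Lambda\approx1.1$. With about 15 learning steps per firm, as in Besanko et al. (2010), the total amplification $\Lambda^{2m}$ is less than 18, and it multiplies the small number $\varepsilon_m^2$. With 100 steps it exceeds $10^8$.

Every state is reached with positive probability, but that probability could be small. The next result shows that reversals can be common on the equilibrium path. It rescales costs, which is equivalent to rescaling product differentiation.

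**Proposition 6.** *Let $\gamma$ follow Wright's law and let $\delta>\sqrt3/2$. There are $\chi>0$ and scale factors $\sigma_m>0$ such that, for the curves $\sigma_mc_m$ and the initial state $(0,0)$, the following statements hold.*

1. *For all large $m$, one firm makes the first nine sales with probability at least $\chi$. It then makes the tenth with probability at most $1/2-\chi$.*
2. *Consider the expected fraction of the first $m$ periods in which there is a leader and it is less likely to sell than the follower. The lower limit of this fraction as $m\to\infty$ is at least $5/12$.*

The scale factors in the proof tend to zero exponentially. Most of the reversals counted in part 2 are therefore small. The one in part 1 has a fixed size.

## 5 Discussion of Modeling Choices

**The End of Learning.** Following the literature, we truncate the technology at $m$. The resulting kink is not responsible for the failure. Consider the curves $c_m(e)=(1-\min\{e,m\}/m)^2$, which flatten gradually. They have $\varepsilon_m=m^{-2}$ and $G(x)=x^2$, so that $\widehat G=w(1+w)/(1-w)^3\neq0$ with $w=u/\Lambda$. The proof of part 2 of Proposition 5 then applies for every $\delta>\sqrt3/2$.

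**Demand.** We use log-concavity only to ensure that $F/f$ is nondecreasing and that $\Pi''(0)\neq0$. The first property gives uniqueness, and the second ensures that the cycle is excited. The threshold and the period follow from $\Pi'(0)=1$, which reflects symmetry and the absence of an outside good.

## 6 Final Remarks

In the standard model of learning by doing, whether a lead among experienced firms reinforces itself depends on $\delta\rho$. Patience and slowly diminishing returns, taken together, can turn a lead into a handicap.

Three questions remain open. We do not treat the boundary case $\delta\rho=\sqrt3/2$. When $\delta>1/4$ and $\delta\rho<\sqrt3/2$, we do not determine whether dominance holds at the early states of a steep curve. Finally, for a fixed technology, we do not estimate how likely the industry is to visit the states in part 2 of Proposition 5.

# Appendix

## A The Equilibrium Conditions

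### A.1 Notation

| Symbol | Meaning |
|---|---|
| $r=1-\delta$ | Impatience |
| $g(e)=c(e)-c(m)$ | Remaining cost reduction |
| $X=K(P)$ | Transformed price gap |
| $Q(k)=X(m,k)$ | Its value when firm 1 has finished learning; zero for $k\ge m$ |
| $q(k)=Q(k)-Q(k+1)$ | Decrement of $Q$ |
| $Z=u^2(v_1-\bar v)+\bar u^2(v_2-\bar v)$ | Both values as one complex number |
| $W(a,b)=2^{-(a+b)}\binom{a+b}{a}$ | Binomial weights |

We use $u+\bar u=\sqrt3$ and $u-\bar u=u^3=i$, as well as the standard bound $W(a,b)\le(1+a+b)^{-1/2}$. The letter $C$ denotes constants that may change from line to line. They depend only on $\delta$, $F$ and, where relevant, $\rho$, $B$ and $\theta$. They never depend on $m$.

### A.2 Derivation and Uniqueness

The function $H=F/f$ is nondecreasing by log-concavity. Since $\Pi=FH$, we have $\Pi'=F(1+H')>0$ and $K'(P)=1+\Pi'(P)+\Pi'(-P)$. Symmetry gives $\Pi(P)-\Pi(-P)=H(P)-H(-P)$ and $f'(0)=0$. As $f$ is maximal at zero, we obtain
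$$\Pi'(0)=1,\qquad K'(0)=3,\qquad \Pi''(0)=2f(0)-\frac{f''(0)}{4f(0)^2}>0 .$$

Given continuation values, firm 1 maximizes $F(p_2-p_1)(p_1-\hat c_1)+\delta T_2v_1$, where $\hat c_1=c(j)-\delta(T_1-T_2)v_1$. The derivative has the sign of $H(p_2-p_1)-(p_1-\hat c_1)$, which is strictly decreasing in $p_1$. Hence $p_1=\hat c_1+H(P)$ is necessary and sufficient. Likewise, $p_2=\hat c_2+H(-P)$ with $\hat c_2=c(k)-\delta(T_2-T_1)v_2$. Subtracting these conditions, and substituting them into the payoffs, shows that equilibria correspond exactly to solutions of (1).

We solve (1) backward. At $(m,m)$ it gives $P=0$ and $v_1=v_2=\bar v$. At $(m,k)$ with $k<m$, the operator $T_1$ acts as the identity, and (1) reduces to
$$P+r\Pi(P)-\Pi(-P)/r=g(k)-\delta r\,T_2v_1-\delta T_2v_2 .$$
The left side has derivative greater than one, so it determines $P$ and then the values. The states $(j,m)$ are symmetric. At all other states, (1) gives $P,v_1,v_2$ explicitly in terms of later states.

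Thus the solution is unique for any cost vector and depends continuously on it. By uniqueness it is symmetric. In particular, $X(j,m)=-Q(j)$.

## B Key Lemmata

Lemma 1 rewrites (1) as a complex recursion. Lemmata 2 and 3 describe the equilibrium once one firm has finished learning. Lemma 4 expresses the remaining interaction as an average over a random walk.

For $X=K(P)$, define
$$N(X)=u\,[\Pi(P)-\Pi(0)-P]+\bar u\,[\Pi(-P)-\Pi(0)+P].$$
This function is twice continuously differentiable, with $N(0)=N'(0)=0$ and $N''(0)=\sqrt3\,\beta$, where $\beta=\Pi''(0)/9>0$. Whenever we estimate $N$, its arguments lie in $[-1,1]$, where $|N''|\le C$.

**Lemma 1.** *At every state $(j,k)$,*
$$
\begin{aligned}
X&=g(k)-g(j)+2\delta(T_1-T_2)\operatorname{Re}Z,\\
\sqrt3\,Z&=\delta(uT_1+\bar uT_2)Z+i\,[g(k)-g(j)]+N(X).
\end{aligned}\tag{3}
$$

*Proof.* Let $V_1=v_1-\bar v$ and $V_2=v_2-\bar v$. The first equation follows from $2\operatorname{Re}Z=V_1+V_2$.

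For the second, let $L_1=1-\delta T_1$ and $L_2=1-\delta T_2$. By (1), $L_2V_1=\Pi(P)-\Pi(0)$ and $L_1V_2=\Pi(-P)-\Pi(0)$. Inserting these into the first line of (1) gives
$$P=g(k)-g(j)-L_1V_1+L_2V_2 .$$
They also give $N(X)=uL_2V_1+\bar uL_1V_2-iP$. Hence
$$i[g(k)-g(j)]+N(X)=(iL_1+uL_2)V_1+(\bar uL_1-iL_2)V_2=(uL_1+\bar uL_2)Z .$$
Finally, $uL_1+\bar uL_2=\sqrt3-\delta(uT_1+\bar uT_2)$. ∎

Next, define
$$\zeta=\frac{\delta}{1+ru^2},\qquad s_l=1+2\operatorname{Re}\big(iu\zeta^{l+1}\big),\qquad \kappa_0=s_0,\qquad \kappa_l=s_l-s_{l-1}\quad(l\ge1).$$
Since $|\zeta|\le\delta$, the sequence $(\kappa_l)$ is absolutely summable.

**Lemma 2.** *(i) $r\le s_l\le3$ for all $l\ge0$. (ii) $\kappa_l<0$ for some $l\ge1$. (iii) The function $\kappa(w)=\sum_l\kappa_lw^l$ has no zero with $|w|\le1$.*

*Proof.* Let $\psi=\arg(1+ru^2)$. Then $0<\psi\le\tan\psi=\sqrt3r/(2+r)\le r$, and
$$s_l=1-2|\zeta|^{l+1}\cos\big(\pi/3+(l+1)\psi\big).$$

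(i) The upper bound is clear. If $(l+1)\psi\le4\pi/3$, the cosine is at most $1/2$, so $s_l\ge1-\delta$. Otherwise $(l+1)r>4$, so $lr>3$ and $2|\zeta|^{l+1}\le2\delta e^{-3}<\delta$.

(ii) The cosine is negative for some $l$, because $0<\psi<1$. For that $l$ we have $s_l>1$. As $s_l\to1$, the sequence must decrease somewhere.

(iii) Put $b=1-\delta w\neq0$, so that $\delta(1-w)=b-r$. Summing the geometric series gives
$$\kappa(w)=1+(b-r)\Big[\frac{i}{ur+\bar ub}-\frac{i}{\bar ur+ub}\Big]=\frac{3rb}{b^2+rb+r^2}\ne0 .\qquad∎$$

**Lemma 3.** *There is an $\varepsilon_1>0$, depending only on $\delta$ and $F$, such that $g(k)\le\varepsilon_1$ implies*
$$|Q(k)|\le Cg(k),\qquad \Big|Q(k)-\sum_l\kappa_l\,g(k+l)\Big|\le Cg(k)^2,$$
$$\Big|q(k)-\sum_l\kappa_l\,\Delta(k+l)\Big|\le Cg(k)\max_{e\ge k}\Delta(e).$$

*Proof.* Assume $k<m$, as the claims are trivial otherwise. Let $z(e)=Z(m,e)$, extended by zero beyond $m$, and let $T$ be the forward shift. On the edge $j=m$, (3) reads
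$$Q=g+2\delta(1-T)\operatorname{Re}z,\qquad(\sqrt3-\delta u)z=\delta\bar u\,Tz+ig+N(Q).$$
Because $\delta/(\sqrt3-\delta u)=u\zeta$, iterating the second equation gives $\delta z=\sum_lu\zeta^{l+1}T^l(ig+N(Q))$. Therefore
$$Q=\sum_l\kappa_lT^lg+\operatorname{Re}\sum_l\omega_lT^lN(Q),\tag{4}$$
where $(\omega_l)$ is absolutely summable and depends only on $\delta$.

For $t\in[0,1]$, let $\mu(t)$ be the value of $\max_{e\ge k}|Q(e)|$ in the game with costs $tc$. It is continuous, and $\mu(0)=0$. By (4), there is a $C_0\ge1$ such that $\mu(t)\le1$ implies $\mu(t)\le C_0(g(k)+\mu(t)^2)$. If $g(k)\le1/(8C_0^2)$, this inequality rules out $\mu(t)=2C_0g(k)$. Hence $\mu(1)<2C_0g(k)$, which is the first claim. Inserting it into (4) gives the second.

For the third, apply $1-T$ to (4), and use $|N(Q(e))-N(Q(e+1))|\le Cg(k)|q(e)|$ for $e\ge k$. With $\mu'=\max_{e\ge k}|q(e)|$, we obtain
$$\Big|q(e)-\sum_l\kappa_l\Delta(e+l)\Big|\le Cg(k)\mu'\qquad(e\ge k).$$
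For small $\varepsilon_1$, this implies $\mu'\le C\max_{e\ge k}\Delta(e)$, and the claim follows. ∎

To isolate the interaction between the firms' learning, define
$$
\begin{aligned}
R(j,k)&=X(j,k)-Q(k)+Q(j),\\
Y(j,k)&=Z(j,k)-Z(m,k)-Z(j,m),\\
\sqrt3\,M(j,k)&=N(X(j,k))-N(Q(k))-N(-Q(j)).
\end{aligned}
$$
All three vanish if $j=m$ or $k=m$. We extend them by zero to larger $j$ and $k$.

**Lemma 4.** *For all $j,k\ge0$,*
$$R(j,k)=2\delta\operatorname{Re}\,[Y(j+1,k)-Y(j,k+1)],\tag{5}$$
$$Y(j,k)=\sum_{a,b\ge0}\Lambda^{a+b}u^{a-b}\,W(a,b)\,M(j+a,k+b).\tag{6}$$

*Proof.* Both sides of each equation vanish unless $j,k<m$. In that case, subtract the equations (3) at $(m,k)$ and at $(j,m)$ from those at $(j,k)$. The cost terms cancel. We are left with (5) and
$$Y(j,k)=\tfrac\Lambda2\,[uY(j+1,k)+\bar uY(j,k+1)]+M(j,k).$$
Iteration gives (6), which is a finite sum. ∎

## C Proofs of Statements in the Main Text

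### C.1 Proof of Proposition 1

Let $J=T_1X-X$, $U=T_1v_1-v_1$ and $V=v_2-T_1v_2$. All three vanish if $j=m$. As functions of $X$, both $\Pi(P)$ and $-\Pi(-P)$ have derivatives in $(0,1)$. Differencing (1) therefore gives, for state-dependent $\lambda_1,\lambda_2\in(0,1)$ and $\Delta=\Delta(j)$,
$$J=\Delta+\delta(T_1-T_2)(U-V),\qquad U=\lambda_1J+\delta T_2U,\qquad V=\lambda_2J+\delta T_1V .$$
Substituting for $J$ yields
$$
\begin{aligned}
U&=\lambda_1(\Delta+\delta T_1U+\delta T_2V-\delta T_1V)+(1-\lambda_1)\delta T_2U,\\
V&=\lambda_2(\Delta+\delta T_1U+\delta T_2V-\delta T_2U)+(1-\lambda_2)\delta T_1V .
\end{aligned}\tag{7}
$$
We show by backward induction on $j+k$ that $J>0$ and $0<U,V<2\Delta$ whenever $j<m$. By the induction hypothesis and convexity, $T_1U$ and $T_1V$ lie in $[0,2\Delta]$.

If $k<m$, then $T_2U$ and $T_2V$ lie in $(0,2\Delta)$. Thus $J>\Delta-4\delta\Delta\ge0$, and so $U,V>0$. By (7), $U,V<2\Delta$.

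If $k=m$, then $T_2$ acts as the identity, and
$$\big(1+\delta\lambda_1/r-\delta\lambda_2\big)J=\Delta+\delta T_1U-\delta r\,T_1V>0 .$$
Again $J,U,V>0$. By (7), $\max\{U,V\}<\frac32\Delta+\frac14\max\{U,V\}$, so $U,V<2\Delta$.

Since $K$ is increasing, $J>0$ is IID. ∎

### C.2 Proof of Proposition 2

By Lemma 2, we can pick $l$ with $\kappa_l<0$. Let $m=l+1$ and $\Delta(l)=1$. Choose the earlier cost reductions positive and so small that $S:=\sum_e\kappa_e\Delta(e)<0$.

Consider the curve $tc$ as $t\downarrow0$. Lemma 3 gives $Q=O(t)$ and $q(0)=tS+O(t^2)$. Wherever $R=O(t^2)$, we also have $M=O(t^2)$. Backward induction using (5) and (6) thus gives $R=O(t^2)$ everywhere. Hence $X(1,0)=q(0)+R(1,0)<0$ for small $t$. ∎

### C.3 Proof of Proposition 3

Let $\varepsilon=g(0)\le\varepsilon_0\le\varepsilon_1$. The hypothesis implies that $c$ is convex and that $g(e+1)\le\rho g(e)$. Also, $\Lambda\rho<1$.

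**Step 1. The edge.** Summation by parts and Lemma 2 give
$$\sum_l\kappa_l\Delta(j+l)=\sum_ls_l\,[\Delta(j+l)-\Delta(j+l+1)]\in[r\Delta(j),3\Delta(j)].$$
By Lemma 3,
$$q(j)\ge(r-C\varepsilon)\Delta(j),\qquad|q(j)|\le C\Delta(j),\qquad|Q(k)|\le Cg(k).\tag{8}$$

**Step 2. The interaction.** Write $Dh(j,k)=h(j,k)-h(j+1,k)$. We claim that
$$|DR(j,k)|\le E\,\Delta(j)g(k)\tag{9}$$
for a constant $E$ chosen below, provided that $\varepsilon_0$ is small and $E\varepsilon_0\le1$. The claim is trivial if $j\ge m$ or $k\ge m$. Suppose that it holds whenever $j+k>\nu$, and take such a state with $j,k<m$. Summing (9) over the first coordinate shows that $|R(j,k)|$ and $|R(j+1,k)|$ are at most $E\varepsilon g(k)\le g(k)$.

For $t\in[0,1]$, let $X_t=tX(j,k)+(1-t)X(j+1,k)$ and $Q_t=tQ(j)+(1-t)Q(j+1)$. Then $|X_t|\le C\varepsilon$ and $|X_t+Q_t|\le Cg(k)$. Since $DX=DR-q(j)$,
$$\sqrt3\,DM=DR\int_0^1N'(X_t)\,dt-q(j)\int_0^1\big[N'(X_t)-N'(-Q_t)\big]dt .$$
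It follows that
$$|DM(j,k)|\le C(E\varepsilon+1)\Delta(j)g(k)\le C_1\Delta(j)g(k),$$
where $C_1$ does not depend on $E$.

Now apply $D$ to (6). We have $\Delta(j+a)g(k+b)\le\rho^{a+b}\Delta(j)g(k)$, and the weights $W(a,b)$ sum to one for each value of $a+b$. Thus
$$|DY(j,k)|\le\frac{C_1}{1-\Lambda\rho}\Delta(j)g(k)\qquad(j+k>\nu).$$
By (5), the bound (9) holds for $j+k=\nu$ if we set $E=4C_1/(1-\Lambda\rho)$. This completes the induction.

**Step 3. Conclusion.** For $j<m$, (8) and (9) give
$$X(j+1,k)-X(j,k)=q(j)-DR(j,k)\ge(r-C\varepsilon-E\varepsilon)\Delta(j).$$
The right side is positive if $\varepsilon_0$ is small. ∎

### C.4 Proof of Proposition 4

We drop the index $m$ and count remaining steps: $R[x,y]=R(m-x,m-y)$, $Q[x]=Q(m-x)$, and so on. The *level* of $[x,y]$ is $\nu=x+y$. The given state is $[x^*,y^*]$, with $x^*=(n-d)/2$ and $y^*=(n+d)/2$. Only the *box* of states with $x\le x^*$ and $y\le y^*$ matters.

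From $A(n)\le\alpha$ we get $\varepsilon\le\sqrt\alpha\,n^{1/4}\Lambda^{-n/2}$. Since $\theta<\Lambda$ and $d=O(\sqrt n)$, it follows that $n\eta\to0$. For large $m$, Lemma 3 therefore gives
$$|Q[x]|\le C\varepsilon\theta^x\le C\eta\qquad\text{for }x\le\max\{x^*,y^*\}.$$
For each fixed $x$, it also gives $Q[x]/\varepsilon\to Q_\infty(x):=\sum_{l<x}\kappa_lG(x-l)$. Let
$$\widehat Q=\sum_{x\ge1}Q_\infty(x)(u/\Lambda)^x=\kappa(u/\Lambda)\,\widehat G .$$
By Lemma 2, $\widehat Q\neq0$ if and only if $\widehat G\ne0$.

We will use the inequality
$$\nu/\nu'\le1+\nu-\nu'\qquad(1\le\nu'\le\nu).\tag{10}$$
It implies $A(\nu')\le CA(\nu)$. It also implies $W(a,b)\le\sqrt{\nu'/\nu}$ when $a+b=\nu-\nu'$.

Split $M=M^0+M^1$, where
$$\sqrt3\,M^0[x,y]=N(Q[y]-Q[x])-N(Q[y])-N(-Q[x])=\int_0^{Q[y]}\!\!\int_0^{-Q[x]}N''(s+t)\,ds\,dt .$$
Split $Y=Y^0+Y^1$ accordingly. By (6), for $h\in\{0,1\}$ and with $\nu'=x'+y'$,
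$$Y^h[x,y]=u^{x-y}\sum_{x'=1}^x\sum_{y'=1}^y\Lambda^{\nu-\nu'}\bar u^{x'}u^{y'}\,W(x-x',y-y')\,M^h[x',y'].\tag{11}$$

**Step 1. The leading term.** On the box, $|M^0[x',y']|\le C\varepsilon^2\theta^{\nu'}$. Each term of (11) with $h=0$ is thus bounded by
$$C\,A(\nu)\sqrt{\nu'}\,(\theta/\Lambda)^{\nu'} .$$
The factors $\sqrt{\nu'}(\theta/\Lambda)^{\nu'}$ are summable over all $x',y'\ge1$. Hence $|Y^0|\le C_1A(\nu)$ on the box, for a constant $C_1$.

Now let $[x,y]$ be $[x^*-1,y^*]$ or $[x^*,y^*-1]$. For fixed $x',y'$,
$$M^0[x',y']/\varepsilon^2\to-\beta\,Q_\infty(x')Q_\infty(y').$$
By the de Moivre–Laplace local limit theorem,
$$\sqrt{n-1}\;W(x-x',y-y')=\sqrt{2/\pi}\;e^{-d^2/(2n)}+o(1).$$
Dominated convergence applies to (11), and the limiting double sum factors into $\widehat Q$ and its conjugate. We obtain
$$Y^0[x,y]=-A(n-1)\Big[\beta\sqrt{2/\pi}\,|\widehat Q|^2e^{-d^2/(2n)}\,u^{x-y}+o(1)\Big].\tag{12}$$

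**Step 2. The remainder.** Let $C_2=6(C_1+1)$. We show by induction on the level that $|R|\le C_2A(\nu)$ on the box, if $\alpha$ is small and $m$ is large. At level one, $R=0$.

Suppose that the bound holds up to level $\nu$. At levels $\nu'\le\nu$ we then have $|R|\le CC_2\alpha$, so the arguments of $N$ lie in $[-1,1]$. Since $\sqrt3M^1=N(X)-N(X-R)$,
$$|M^1|\le C|R|(\eta+|R|)\le CA(\nu')\big(\eta+A(\nu')\big).$$
On each level, the weights $W$ in (11) sum to at most one. Moreover, $\Lambda^{\nu-\nu'}A(\nu')=A(\nu)\sqrt{\nu/\nu'}$. At level $\nu$, therefore,
$$|Y^1|\le CA(\nu)\sum_{\nu'=1}^{\nu}\Big[\eta\sqrt{\nu/\nu'}+A(\nu)\frac{\nu}{\nu'}\Lambda^{-(\nu-\nu')}\Big]\le C_3A(\nu)\big(n\eta+A(\nu)\big).\tag{13}$$
The last step uses (10). The constant $C_3$ does not depend on $\alpha$.

Because $A(\nu)\le C\alpha$ and $n\eta\to0$, we can fix $\alpha$ so that $C_3(n\eta+A(\nu))\le1$ for all $\nu\le n$ and all large $m$. Then $|Y|\le(C_1+1)A(\nu)$ at level $\nu$. By (5), at level $\nu+1$,
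$$|R|\le4(C_1+1)A(\nu)\le4\sqrt2\,(C_1+1)A(\nu+1)\le C_2A(\nu+1).$$
This completes the induction, and (13) holds throughout the box.

**Step 3. Conclusion.** By (5), $R[x^*,y^*]=2\delta\operatorname{Re}\big(Y[x^*-1,y^*]-Y[x^*,y^*-1]\big)$. Insert (12) and (13), and use
$$\operatorname{Re}\big(u^{-d-1}-u^{-d+1}\big)=-\sin\frac{\pi d}6,\qquad2\delta A(n-1)=(\sqrt3+o(1))A(n).$$
With $\Gamma=\beta\sqrt{2/(3\pi)}\,|\widehat Q|^2$, this gives
$$R[x^*,y^*]=3A(n)\Big[\Gamma e^{-d^2/(2n)}\sin\frac{\pi d}6+O(A(n))+o(1)\Big].$$
Finally, $X=R+O(\eta)$ and $P=X/3+O(X^2)$. Formula (2) follows. ∎

### C.5 Proof of Proposition 5

Write $\Delta_\gamma(e)=\gamma(e)-\gamma(e+1)$.

**Part 1.** If $\rho=1$, let $\rho'=1$. Otherwise, choose $\rho'\in(\rho,1)$ with $\delta\rho'<\sqrt3/2$. In both cases, $\Delta_\gamma(e+1)\le\rho'\Delta_\gamma(e)$ for all $e$ beyond some $e_0$. Increase $e_0$ until $\gamma(e_0)-\inf\gamma\le\varepsilon_0$, where $\varepsilon_0$ is the constant of Proposition 3 for $\rho'$. For $m>e_0$, the game on the states $j,k\ge e_0$ has the learning curve $e\mapsto c_m(e_0+e)$, and Proposition 3 applies to it.

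**Part 2.** Here $\Lambda\rho>1$. Choose $\theta\in(1/\rho,\Lambda)$. All but finitely many of the ratios $\Delta_\gamma(e)/\Delta_\gamma(e+1)$ are at most $\theta$. Since
$$G_m(x)=\sum_{l=1}^x\frac{\Delta_\gamma(m-l)}{\Delta_\gamma(m-1)},$$
Assumption 1 holds with $G(x)=\sum_{l=0}^{x-1}\rho^{-l}$. With $w=u/\Lambda$,
$$\widehat G=\frac{w}{(1-w)(1-w/\rho)}\neq0,$$
so $\Gamma>0$.

Fix $\alpha'\in(0,\alpha]$ so small that the term $O(A_m(n))$ in (2) is at most $\Gamma/2$ in absolute value whenever $A_m(n)\le\alpha'$. Let $n$ be the largest odd integer with $A_m(n)\le\alpha'$. Because $\varepsilon_m=\Delta_\gamma(m-1)\to0$, this integer exists for large $m$ and tends to infinity. Because $A_m(n+2)\le\Lambda^2A_m(n)$,
$$\alpha'/\Lambda^2<A_m(n)\le\alpha' .$$
Taking logarithms and using $\varepsilon_m^{1/m}\to\rho$, we find
$$\frac n{2m}\to\frac{\ln(1/\rho)}{\ln\Lambda}<1 .$$
Hence $k_m=m-(n+9)/2$ tends to infinity, and $k_m+9<m$ for large $m$. The state $(k_m+9,k_m)$ has $n$ remaining steps and lead $d=9$. As $\sin(9\pi/6)=-1$, formula (2) yields
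$$\limsup_{m\to\infty}P(k_m+9,k_m)\le-\frac{\Gamma\alpha'}{2\Lambda^2}<0 .\qquad∎$$

### C.6 Proof of Proposition 6

Rescaling does not change $G_m$. As in C.5, Assumption 1 therefore holds for every $\theta\in(1,\Lambda)$, and $\Gamma>0$. Fix one such $\theta$. Choose $\sigma_m$ so that $A_m(2m)=\alpha'$ for a small constant $\alpha'>0$. Then $\varepsilon_m=\sqrt{\alpha'}(2m)^{1/4}\Lambda^{-m}$. After $t\le m$ sales, we have $n=2m-t$ and
$$A_m(n)\le\sqrt2\,\alpha'\Lambda^{-t}\le\alpha .$$

**Part 1.** By (2), for small $\alpha'$ and large $m$, we have $|P|\le1$ during the first nine periods. Firm 1 thus makes the first nine sales with probability at least $F(-1)^9$. Moreover,
$$P(9,0)=\alpha'\Lambda^{-9}\big(-\Gamma+O(\alpha')\big)+o(1),$$
which is negative and bounded away from zero. The state $(0,9)$ is symmetric.

**Part 2.** Fix $L>0$, $\xi\in(0,1/2)$ and an integer $t_0$. Call a state with $t\le m$ *central* if $|d|\le L\sqrt m$. Formula (2) holds along every sequence of central states, and hence uniformly over them. In particular, $|P|\le C\Lambda^{-t}+o(1/m)$ on these states.

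Consider central states with $\xi m\le t\le(1-\xi)m$. There $A_m(n)\to0$, so we may also apply Proposition 4 with some $\theta'\in(1,\Lambda^\xi)$. For this choice,
$$\eta/A_m(n)=O\big(m^{1/4}\,(\theta')^{m+L\sqrt m}\,\Lambda^{-\xi m}\big)\to0 .$$
Also, $e^{-d^2/(2n)}\ge e^{-L^2/2}$. For large $m$, then, $P$ has the sign of $\sin(\pi d/6)$ at all these states at which the sine is nonzero. The leader is therefore the underdog whenever
$$|d|\bmod12\in\{7,8,9,10,11\}.\tag{14}$$

From period $t_0$ on, couple the lead with a symmetric simple random walk that starts at the same point. At each step, the two separate with probability $|F(P)-\frac12|\le f(0)|P|$. The probability that they separate at a central state is thus at most $C\Lambda^{-t_0}+o(1)$. By Kolmogorov's inequality, the walk leaves the central states by period $m$ with probability at most $L^{-2}+o(1)$.

The walk has the parity of $t$. By the local limit theorem, the probability that it satisfies (14) tends to $1/2$ along odd $t$ and to $1/3$ along even $t$. The lower limit in the proposition is therefore at least
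$$\tfrac5{12}(1-2\xi)-C\Lambda^{-t_0}-L^{-2}.$$
Letting $t_0\to\infty$, $L\to\infty$ and $\xi\to0$ completes the proof. ∎
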